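\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ind}{\mathrm{Ind}}

\begin{document}

\title[Homology of the triangular lattice]
{The Homology Range of the Independence Complex of the Triangular Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines, up to an error linear in $m$, the dimensions in which
the independence complex of the $m\times m$ triangular torus has homology.
In the limit they are exactly those between $m^2/7$ and $m^2/5$. This settles
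the question of which fillings occur for ground states of supersymmetric
fermions on the triangular lattice. A greedy discrete Morse function with no
high-dimensional critical cells gives the upper endpoint. Cycles with free
faces give homology of exponentially large rank throughout the interior.
Finally, other lattices are discussed.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{independence complex} $\Ind(G)$ of a graph $G$ has as its faces the
sets of pairwise non-adjacent vertices. Its cochain complex is the state space
of the supersymmetric fermion model of Fendley, Schoutens and de Boer
\cite{FSB}. In that model the number of zero-energy ground states with $p$
particles is the rank of $\tilde H_{p-1}(\Ind(G);\Z)$. If $G$ has $N$
vertices, then $p/N$ is called the \emph{filling}.

Let $T_{m,n}$ be the triangular lattice with periods $m$ and $n$, and put
$T_m=T_{m,m}$. Computations of van Eerten \cite{vE} indicate that the total
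Betti number of $\Ind(T_{m,n})$ is exponential in $mn$. Engstr\"om \cite{Eng}
proved an exponential upper bound, and Adamaszek \cite{Ada} proved exponential
lower bounds for several other lattices.

As to where the homology lies, Jonsson \cite{Jon} studied the classes carried
by boundaries of cross-polytopes, which he calls cross-cycles. He showed that,
as the triangular torus varies, these have exactly the rational fillings in
$[1/7,1/5]$. His theorem says nothing about other classes. The numerical
study \cite{HMMSV} compares this interval with the ground states of finite
systems. Galanakis, Henley and Papanikolaou \cite{GHP} found ground states
with filling larger than $1/5$ on tori with at most $46$ vertices. These
works leave open the following question.

\begin{question}\label{q:main}
Is $[1/7,1/5]$ the whole range of fillings in the two-dimensional limit, or do
ground states with filling bounded away from this interval persist on large
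tori?
\end{question}

We prove that it is the whole range, and that on $T_m$ every dimension well
inside this range occurs.

\begin{theorem}\label{main}
\begin{enumerate}
\item[(a)] Let $m,n\ge 3$. With any coefficients,
$\tilde H_{p-1}(\Ind(T_{m,n}))=0$ unless
$$\frac{(m-2)(n-2)}{7}\le p\le \frac{mn+m+n}{5}.$$
\item[(b)] Let $m\ge 3$, let $p$ be an integer, and suppose that
$$\delta=\min\Big(p-\frac{m^2}{7},\ \frac{m^2}{5}-p\Big)-3m\ \ge\ 0 .$$
Then $\tilde H_{p-1}(\Ind(T_m);\Z)$ has rank at least $2^{\delta}$.
\end{enumerate}
\end{theorem}

Thus the set of ground state fillings of $T_m$ converges to $[1/7,1/5]$, and
the ground state entropy is extensive at every filling strictly between the
endpoints. Remark~\ref{alltori} extends (a) to tori of arbitrary shape.

The main new point is the upper bound in (a). To our knowledge, it was not
previously known with leading constant $1/5$. The lower bound in (a) is an
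instance of a standard domination bound (cf.\ \cite{AH}, \cite{Mes}). The type
of cycle used in (b) is Jonsson's. What (b) adds to his theorem on fillings is
that both $m$ and $p$ may be prescribed, together with the bound on the rank.

The strategy comes from Hersh's determination of the homology range of the
$h$-complex of a Boolean algebra \cite{Her}. She obtains vanishing from a
greedy matching, governed by a short list of local patterns at the lowest
available position, and then counts the blocks of an unmatched face. She
obtains non-vanishing, by an argument she credits to Reiner, from
cross-polytope cycles that contain a free face. We give the cycles in
Section~\ref{nonvanish}. In Sections~\ref{match} and~\ref{acyclic} we build a
greedy matching governed by six patterns at the first vertex, with triangles
of the lattice as the objects to be counted. It is organized as a matching
tree in the sense of \cite{BLN}. Section~\ref{vanish} transfers the resulting
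bound to tori, and Section~\ref{open} considers other lattices.

We will need two facts from discrete Morse theory. All face posets here
include the empty face. A matching in the Hasse diagram of the face poset is
\emph{acyclic} if no directed cycle arises when its edges point up and the
other edges point down. Unmatched faces are \emph{critical}.

\begin{theorem}[Forman \cite{For}]\label{forman}
If a finite simplicial complex $\Delta$ has an acyclic matching in which no
critical face has exactly $p$ vertices, then $\tilde H_{p-1}(\Delta)=0$ with
any coefficients.
\end{theorem}

\begin{lemma}[Cluster Lemma \cite{Her2}]\label{cluster}
Let the faces of $\Delta$ be partitioned into families $P_1,\dots,P_r$ so that
each $P_1\cup\dots\cup P_i$ is a subcomplex. Then a union of acyclic matchings
on the individual families is acyclic.
\end{lemma}

\section{The triangular lattice}\label{setup}

We take the vertex set of the triangular lattice to be $\Z^2$. Two vertices
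are adjacent when they differ by $\pm(1,0)$, $\pm(0,1)$ or $\pm(1,-1)$. The
graph $T_{m,n}$ is the quotient by $m\Z\times n\Z$. Write $N[v]$ for the set
consisting of $v$ and its neighbors. A set of vertices is identified with the
subgraph it induces.

By a \emph{triangle} we always mean a set
$$\nabla(x,y)=\{(x,y),\ (x+1,y),\ (x,y+1)\},$$
so only half of the faces of the lattice count. The vertex $(x,y)$ lies in the
three triangles $\nabla(x,y)$, $\nabla(x-1,y)$ and $\nabla(x,y-1)$. Two
distinct vertices are adjacent exactly when they share a triangle, and this
triangle is then unique. For finite $W\subset\Z^2$, let $t(W)$ be the number
of triangles which meet $W$. Note that $t$ is monotone under inclusion, and
that $t(W)=5$ when $W$ is a pair of adjacent vertices.

The \emph{level} of $(x,y)$ is $\ell=x+3y$. On $T_m$ it is defined modulo $m$,
and $(\ell,y)\in(\Z/m)^2$ is another system of coordinates. In these
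coordinates the edges are
\begin{equation}\label{edges}
(\ell,y)\sim(\ell+1,y),\qquad (\ell,y)\sim(\ell+2,y+1),\qquad
(\ell,y)\sim(\ell+3,y+1).
\end{equation}
For $m\ge7$, a vertex at level $\ell$ therefore has exactly one neighbor at
each of the levels $\ell\pm1,\ell\pm2,\ell\pm3$, and no others. In particular,
two consecutive levels induce a perfect matching.

The \emph{strip} $S_r$ is the graph on $\{0,\dots,r-1\}\times\Z/m$ with the
edges \eqref{edges}. When $m\ge r+3$, any $r$ consecutive levels of $T_m$
induce a copy of $S_r$. A \emph{row} of $S_r$ is the set of vertices with a
given value of $y$.

\section{Non-vanishing homology}\label{nonvanish}

This section proves Theorem~\ref{main}(b). We construct cycles in two kinds of
strip, and then place such strips among levels that are filled periodically.

\begin{definition}
A \emph{free pair} of size $p$ in a graph $G$ consists of disjoint sets
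$\sigma=\{u_1,\dots,u_p\}$ and $\tau=\{v_1,\dots,v_p\}$ such that
\begin{enumerate}
\item the edges of $G$ inside $\sigma\cup\tau$ are exactly
$u_1v_1,\dots,u_pv_p$;
\item $\sigma$ dominates $G$, i.e.\ every vertex outside $\sigma$ has a
neighbor in $\sigma$.
\end{enumerate}
\end{definition}

By (1), $\Ind(\sigma\cup\tau)$ is the boundary of a cross-polytope. By (2),
$\sigma$ is a maximal face of $\Ind(G)$, that is, a free face in the
terminology of \cite{Her}.

\begin{lemma}\label{free}
Let $(\sigma_1,\tau_1),\dots,(\sigma_s,\tau_s)$ be free pairs of size $p$ with
$\sigma_i\not\subseteq\sigma_j\cup\tau_j$ for $i\ne j$. Then
$\tilde H_{p-1}(\Ind(G);\Z)$ has rank at least $s$.
\end{lemma}

\begin{proof}
Let $z_j$ be the fundamental cycle of $\Ind(\sigma_j\cup\tau_j)$. The
coefficient of the maximal face $\sigma_i$ vanishes on every boundary. In
$z_j$ this coefficient is $\pm1$ if $i=j$, and is $0$ otherwise.
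\end{proof}

\begin{example}
Let $m\ge7$, and choose $j$ levels of $T_m$ so that cyclically consecutive ones
differ by $5$, $6$ or $7$. Let $\sigma$ be their union, and obtain $\tau$ by
raising each level by one. The differences are at least $5$, which gives (1),
and at most $7$, which gives (2). So there is homology at filling $j/m$
whenever $m/7\le j\le m/5$.
\end{example}

The first kind of strip supplies many independent classes.

\begin{lemma}\label{four}
For $m\ge3$, the strip $S_4$ has $2^m$ free pairs of size $m$ satisfying the
hypothesis of Lemma~\ref{free}.
\end{lemma}

\begin{proof}
The sets $D_y=\{(0,y),(1,y),(2,y+1),(3,y+1)\}$ partition $S_4$. Each of
$(0,y)$ and $(3,y+1)$ is adjacent to the other three vertices of $D_y$ and to
nothing else. Put either one of these two in $\sigma$, independently for each
$y$, and let $\tau$ be level $1$. This gives $2^m$ free pairs. They have the
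same $\tau$ and distinct sets $\sigma$ of equal size, so the hypothesis holds.
\end{proof}

The second kind allows the dimension to be adjusted one unit at a time.

\begin{lemma}\label{seven}
For $m\ge 6$, the strip $S_7$ has a free pair of size $q$ whenever
$m+3\le q\le 2m-3$.
\end{lemma}

\begin{proof}
Put $\beta=q-m-2$ and $\alpha=m-5-\beta$, so $\beta\ge1$ and $\alpha\ge0$.
Give the $m$ rows the following types, in cyclic order of increasing $y$. The
table lists the levels used in a row of each type.
$$
\begin{array}{c|c|l|l}
\text{type}&\text{number of rows}&\sigma&\sigma\cup\tau\\ \hline
1&1&3&3\\
2&\alpha&3&3,6\\
3&1&1,3&0,1,3,4,6\\
4&1&1&0,1\\
5&\beta&1,5&0,1,5,6\\
6&1&5&5,6\\
7&1&3,5&2,3,5,6
\end{array}
$$
Then $|\sigma|=\alpha+2\beta+7=q$.

We first check (1). Inside a row, the edges of $\sigma\cup\tau$ join
consecutive entries. An entry $i$ is also adjacent to $i+2$ and $i+3$ in the
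following row. The positions reached in this way are $5,6$ from types $1$
and $2$; $2,\dots,6$ from type $3$; $2,3,4$ from types $4$ and $5$; none from
type $6$; and $4,5,6$ from type $7$. Comparing with the table, the only edges
between rows join the $3$ in a row of type $1$ or $2$ to the $6$ in the next
row. Hence the edges inside $\sigma\cup\tau$ form a perfect matching between
$\sigma$ and $\tau$.

For (2), an entry $i$ of $\sigma$ dominates $i-1,i,i+1$ in its own row,
$i+2,i+3$ in the next, and $i-3,i-2$ in the previous one. The positions not
dominated from within their own row are dealt with as follows.
\begin{itemize}
\item Positions $5,6$ in types $1,2,3$: by the $3$ in the previous row.
\item Positions $0,1$ in types $7,1,2$: by the $3$ in the next row.
\item Positions $3,4,5,6$ in type $4$: by the $1$ and $3$ in the previous row.
\item Position $3$ in type $5$: by the $1$ in the previous row.
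\item Positions $0,1,2,3$ in type $6$: by the $3$ and $5$ in the next row.
\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
The assumption $\delta\ge0$ forces $m\ge105$. We cut the cyclic sequence of
levels of $T_m$ into blocks of two kinds, numbering the levels of each block
from $0$.
\begin{itemize}
\item A \emph{short block} has length $5$, $6$ or $7$. Its level $0$ goes into
$\sigma$ and its level $1$ into $\tau$.
\item A \emph{long block} has length $13+r$, where $r=4$ or $r=7$. Its levels
$0,6$ go into $\sigma$ and its levels $1,5$ into $\tau$. Its levels
$10,\dots,9+r$ form a copy of $S_r$, and we add any free pair of this strip to
$(\sigma,\tau)$.
\end{itemize}
Consider the groups of levels $\{0,1\}$, $\{5,6\}$ and $\{10,\dots,9+r\}$
from all the blocks. Levels in different groups differ by at least $4$, so no
edge joins different groups. This gives (1). Every level outside the strips is
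within $3$ of a level contained in $\sigma$, and each strip is dominated from
within. This gives (2).

Use $j$ short blocks, $k$ long blocks with $r=4$, and two long blocks with
$r=7$. The lengths can be made to add up to $m$ provided that
\begin{equation}\label{fit}
5j\le m-17k-40\le 7j .
\end{equation}
By Lemmas~\ref{free}, \ref{four} and \ref{seven}, we then obtain rank at least
$2^{km}$ from free pairs of size $m(j+3k+4)+q$, for any prescribed $q$ with
$2m+6\le q\le 4m-6$.

This range of $q$ contains every residue modulo $m$. So we may write $p=ms+q$
with such a $q$, and then $p/m-4<s<p/m-2$. Take $k=\lceil\delta/m\rceil$ and
$j=s-3k-4$. By the definition of $\delta$,
$$5p/m\le m-15-5\delta/m,\qquad 7p/m\ge m+21+7\delta/m .$$
Since $k\le\delta/m+1$ and $\delta\ge0$, it follows that
\begin{align*}
5j&<5p/m-30-15k\le m-45-5\delta/m-15k\le m-17k-40,\\
7j&>7p/m-56-21k\ge m-35+7\delta/m-21k\ge m-17k-40 .
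\end{align*}
Thus \eqref{fit} holds, and in particular $j\ge0$. The rank is at least
$2^{km}\ge2^\delta$.
\end{proof}

\section{A matching on $\Ind(W)$}\label{match}

Throughout this section and the next, $W$ is a finite subset of the planar
lattice $\Z^2$. Order the vertices by $y$, breaking ties by $x$. The matching
is determined by the shape of $W$ near its first vertex $w$.

Translate so that $w=(0,0)$. Then
\begin{equation}\label{first}
W\text{ has no vertex with } y<0,\text{ and none with } y=0\text{ and }x<0 .
\end{equation}
We name the nearby vertices as follows, with $y$ increasing downward.
$$
\begin{array}{cccccccc}
&&&w&&a&&a'\\
c'&&c&&b&&d&\\
&g&&e&&f&&
\end{array}
\qquad\quad
\begin{array}{l}
a=(1,0),\ a'=(2,0),\\
c'=(-2,1),\ c=(-1,1),\ b=(0,1),\ d=(1,1),\\
g=(-2,2),\ e=(-1,2),\ f=(0,2).
\end{array}
$$
The only possible neighbors of $w$ in $W$ are $a$, $b$ and $c$.

\begin{definition}\label{pivot}
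Suppose that $w$ has a neighbor in $W$. The \emph{pivot} of $W$ is given by the
first of the following rules which applies.
\begin{enumerate}
\item If $b\in W$, the pivot is $b$.
\item If exactly one of $a,c$ lies in $W$, the pivot is that vertex.
\item If $a'\in W$, the pivot is $a$.
\item If $c'\in W$, the pivot is $c$.
\item If $d\notin W$ or $e\notin W$, the pivot is $w$.
\item Otherwise the pivot is $e$.
\end{enumerate}
\end{definition}

Under rules (3)--(6) we have $a,c\in W$ and $b\notin W$. Under rules (5) and
(6) we also have $a',c'\notin W$. In every case the pivot belongs to $W$.

\begin{definition}\label{matching}
The matching $M(W)$ on the faces of $\Ind(W)$ is defined recursively.
\begin{itemize}
\item If $W=\emptyset$, the empty face is critical.
\item If $w$ has no neighbor in $W$, each face $\sigma$ not containing $w$ is
matched with $\sigma\cup\{w\}$.
\item Otherwise let $v$ be the pivot. The faces not containing $v$ are matched
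by $M(W\setminus\{v\})$. The remaining faces are the sets $\sigma\cup\{v\}$
with $\sigma\in\Ind(W\setminus N[v])$, and they are matched by applying
$M(W\setminus N[v])$ to $\sigma$.
\end{itemize}
\end{definition}

The rules are designed so that choosing the pivot uses up five triangles on
average. Say that $v\in W$ \emph{clears} a triangle $\nabla$ in $W$ if
$\nabla\cap W$ is non-empty and is contained in $N[v]$. The number of such
triangles is $t(W)-t(W\setminus N[v])$. A vertex always clears its own three
triangles.

\begin{lemma}\label{five}
Under each of rules (1)--(5), the pivot clears at least five triangles.
\end{lemma}

\begin{proof}
In each case we give two cleared triangles which do not contain the pivot,
using \eqref{first} throughout.

Under rules (1) and (2), the pivot $v$ is adjacent to $w$, and
$N[w]\cap W\subseteq N[v]$. So $v$ clears the two triangles at $w$ which do not
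contain $v$.

Under rule (3), the triangles $\nabla(0,-1)$ and $\nabla(2,-1)$ meet $W$ in
$\{w\}$ and $\{a'\}$ respectively. Both are cleared by $a$.

Under rule (4), the triangles $\nabla(0,-1)$ and $\nabla(-2,0)$ meet $W$ in
$\{w\}$ and $\{c'\}$ respectively. Both are cleared by $c$.

Under rule (5), the triangle $\nabla(1,-1)$ meets $W$ in $\{a\}$, so $w$ clears
it. If $d\notin W$, then $w$ also clears $\{a,a',d\}$. If $e\notin W$, then $w$
clears $\{c,b,e\}$.
\end{proof}

Rule (6) may clear only four triangles. The next step is then forced, and it
makes up the deficit.

\begin{lemma}\label{ten}
Suppose rule (6) applies to $W$, and put $W'=W\setminus N[e]$. Then $w$ is the
first vertex of $W'$, its only neighbor in $W'$ is $a$, and
$$t(W'\setminus N[a])\le t(W)-10 .$$
\end{lemma}

\begin{proof}
The set $N[e]$ contains $c,b,g,f$, and it does not contain $w,a,d$. This proves
the first two assertions, and shows that $d\in W'$ and $f\notin W'$.

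In $W$, the vertex $e$ clears its own three triangles. It also clears
$\{c',c,g\}$, because $c\in W$ and $c'\notin W$. So $t(W')\le t(W)-4$.

In $W'$, the vertex $a$ clears the five triangles which contain $a$ or $w$. It
also clears $\{b,d,f\}$, which meets $W'$ only in the neighbor $d$ of $a$. So
$t(W'\setminus N[a])\le t(W')-6$.
\end{proof}

\section{Acyclicity and critical faces}\label{acyclic}

\begin{theorem}\label{planar}
The matching $M(W)$ is acyclic, and each of its critical faces has at most
$t(W)/5$ vertices. Hence $\tilde H_{p-1}(\Ind(W))=0$ whenever $5p>t(W)$.
\end{theorem}

\begin{proof}
We use induction on $|W|$. Let $\mu(W)$ be the largest number of vertices in a
critical face, with $\mu(W)=-\infty$ if there is none. The case $W=\emptyset$
is trivial. If $w$ is isolated, then $\mu(W)=-\infty$. The matching is then
acyclic, because an upward step adds $w$ and no downward step can remove it.

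Otherwise let $v$ be the pivot. The faces avoiding $v$ form a subcomplex, so
acyclicity follows by induction from Lemma~\ref{cluster}. Also
$$\mu(W)=\max\big(\mu(W\setminus\{v\}),\ 1+\mu(W\setminus N[v])\big).$$
The first term is at most $t(W\setminus\{v\})/5\le t(W)/5$. Under rules
(1)--(5), Lemma~\ref{five} bounds the second term by
$1+(t(W)-5)/5=t(W)/5$.

Under rule (6), the second term is $1+\mu(W')$. By Lemma~\ref{ten}, rule (2)
applies to $W'$ with pivot $a$, and the first vertex $w$ is isolated in
$W'\setminus\{a\}$. Therefore $\mu(W'\setminus\{a\})=-\infty$, and
$$1+\mu(W')=2+\mu(W'\setminus N[a])\le 2+\frac{t(W)-10}{5}=\frac{t(W)}{5}.$$
The statement about homology follows from Theorem~\ref{forman}.
\end{proof}

\begin{remark}
The bound is attained whenever $W$ induces a perfect matching. If there are $p$
edges, then $t(W)=5p$ and $\Ind(W)$ is a $(p-1)$-sphere. Since $t$ is monotone,
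Hochster's formula also shows that the Stanley--Reisner ring of $\Ind(W)$ has
regularity at most $t(W)/5$ over every field.
\end{remark}

\section{Vanishing homology and a second Morse function}\label{vanish}

A torus has no first vertex in the sense of \eqref{first}, so we cut it open.

\begin{theorem}\label{upper}
For $m,n\ge3$, the complex $\Ind(T_{m,n})$ has an acyclic matching whose
critical faces have at most $(mn+m+n)/5$ vertices.
\end{theorem}

\begin{proof}
Let $Z$ be the union of the two cycles $x=0$ and $y=0$. Group the faces
according to their intersection $\zeta$ with $Z$, and list the groups in order
of increasing $|\zeta|$. Each initial segment of this list is a subcomplex.

The group of $\zeta$ is a copy of $\Ind(W_\zeta)$, where $W_\zeta$ consists of
the vertices outside $Z$ with no neighbor in $\zeta$. We regard $W_\zeta$ as a
subset of $[1,m-1]\times[1,n-1]$ in the planar lattice, which induces the same
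graph, and use the matching $M(W_\zeta)$. By Lemma~\ref{cluster} the union of
these matchings is acyclic.

The planar triangles meeting $W_\zeta$ have the form $\nabla(x,y)$ with
$0\le x<m$ and $0\le y<n$. They therefore map injectively to the $mn$ triangles
of the torus. Exactly $3|\zeta|$ triangles of the torus meet $\zeta$, and none
of these meets $W_\zeta$. Thus $t(W_\zeta)\le mn-3|\zeta|$. Moreover
$|\zeta|\le(m+n)/2$, since $\zeta$ is independent in each of the two cycles.
By Theorem~\ref{planar}, the number of vertices in a critical face of this
group is at most
$$|\zeta|+\frac{mn-3|\zeta|}{5}\le\frac{mn+m+n}{5}.\qedhere$$
\end{proof}

For completeness we include the standard argument for the other endpoint.

\begin{proposition}\label{lower}
For $m,n\ge3$, the complex $\Ind(T_{m,n})$ has an acyclic matching whose
critical faces have at least $(m-2)(n-2)/7$ vertices.
\end{proposition}

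\begin{proof}
Partition $[0,m-3]\times[0,n-3]$ according to the residue of $x+3y$ modulo $7$,
and let $\{u_1,\dots,u_r\}$ be a largest class. Then $r\ge(m-2)(n-2)/7$.

These vertices have pairwise distance at least $3$ in the torus. Indeed, two
edges change the level by at most $6$, and distinct planar vertices of equal
level differ by a multiple of $(3,-1)$. Any other lift of one of two such
vertices differs from the other by at least $3$ in some coordinate.

For $i\le r$, let $P_i$ consist of the faces which contain a neighbor of each
of $u_1,\dots,u_{i-1}$ but no neighbor of $u_i$. Match all of $P_i$ by adding
or deleting $u_i$, and leave the remaining faces $P_{r+1}$ unmatched. Each
$P_1\cup\dots\cup P_i$ is a subcomplex, so Lemma~\ref{cluster} applies. A
critical face contains a neighbor of every $u_i$, and these $r$ neighbors are
distinct.
\end{proof}

Theorem~\ref{main}(a) follows from Theorem~\ref{forman}, Theorem~\ref{upper}
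and Proposition~\ref{lower}. This completes the answer to
Question~\ref{q:main}.

\begin{remark}\label{alltori}
Let $\Lambda\subset\Z^2$ be any subgroup of finite index $N$ whose shortest
non-zero vector has length $s$, with $s$ large. A reduced basis of $\Lambda$
spans a parallelogram of perimeter $O(N/s)$. Let $Z$ consist of the $O(N/s)$
vertices of the torus within Euclidean distance $3$ of its boundary. The other
vertices induce a planar piece of the lattice which meets at most $N$
triangles. Using this $Z$ in the first proof above, and its complement in the
second, we find that homology can occur only for
$$N/7-O(N/s)\le p\le N/5+O(N/s).$$
Hence the fillings above $1/5$ observed in \cite{GHP} are a finite-size effect,
whatever the shape of the torus.
\end{remark}

\section{Possible generalizations}\label{open}

Jonsson \cite{Jon} also found the cross-cycle fillings of the square and
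hexagonal lattices. They are the rationals in $[1/5,1/4]$ and in $[1/4,5/18]$
respectively.

\begin{remark}
The vertices with $x\not\equiv y\pmod 3$ induce a hexagonal lattice, and each
triangle contains exactly one of its edges. So Theorem~\ref{planar} applies to
the hexagonal lattice, with $t(W)$ equal to the number of edges having an
endpoint in $W$. Cutting a torus open as in Section~\ref{vanish}, we see that
the limiting fillings of the hexagonal lattice are at most $3/10$.
\end{remark}

This leaves a gap which we have not been able to close.

\begin{question}
Is the largest limiting filling of the hexagonal lattice equal to $5/18$?
\end{question}

The construction in Section~\ref{nonvanish} needs the levels to close up around
the torus, and this is why Theorem~\ref{main}(b) is stated for equal periods.

\begin{question}
Does the analogue of Theorem~\ref{main}(b) hold for $T_{m,n}$ whenever $m$ and
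$n$ are both large?
\end{question}

\begin{question}
Is the top dimension of the homology of $\Ind(T_m)$ at most $m^2/5+O(1)$, or
is a linear error term necessary in Theorem~\ref{upper}?
\end{question}

\end{document}
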